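\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ld}{\mathcal{L}^d}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Minkowski measurability of lattice random fractals]{Minkowski measurability of fractal percolation and of lattice random fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random self-similar sets of non-lattice type are Minkowski measurable. We consider the converse, which is the random counterpart of a conjecture of Lapidus. We show that it is false in general, already on the line. For Mandelbrot's fractal percolation in $\R^d$ we prove non-measurability throughout the range $d-1<D<d$ of dimensions in Lapidus' conjecture and, for all but finitely many subdivision numbers, throughout $0<D<d$. For parallel sets in the maximum norm it holds for all parameters.
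\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Lapidus \cite{La93} conjectured that a self-similar set in $\R^d$ which satisfies the open set condition and has dimension $D\in(d-1,d)$ is Minkowski measurable if and only if it is \emph{non-lattice}, i.e., its contraction ratios are not all powers of one number. On the line this is a theorem, see \cite{Fa95,LvF13} and, for the general case, \cite{KW20}. Gatzouras \cite{Ga00} proved in all dimensions that non-lattice sets are Minkowski measurable. For $d\ge2$ the converse has been obtained for sets with pluriphase generators \cite{KPW16} and for some families of planar Cantor sets \cite{FL25,FL26}.

Gatzouras also treated random recursive constructions. In the non-lattice case their Minkowski content exists almost surely. In the lattice case renewal theory gives convergence on average and along geometric sequences, but it does not tell whether the limits along different sequences agree. For the best known model, Mandelbrot's \emph{fractal percolation} \cite{Ma74,CCD88}, the results we are aware of concern the average Minkowski content, see the survey \cite{KT25}, and the intrinsic volumes of the construction steps \cite{KlW20}. The deterministic arguments rest on a discrete set of gap lengths or on explicit volume formulas, and neither is available here. The present paper addresses the converse of Gatzouras' theorem, for random sets in general and for fractal percolation in particular.

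Write $V_A(r)$ for the volume of the $r$-parallel set of a compact set $A\subset\R^d$. The set $A$ is \emph{Minkowski measurable} if $\ep^{s-d}V_A(\ep)$ has a positive and finite limit as $\ep\to0$ for some $s\ge0$. Informally, fractal percolation is obtained as follows (see Section~\ref{sec:model} for the definition). Divide $[0,1]^d$ into $M^d$ congruent cubes, keep each of them independently with probability $p$, and repeat this in every cube which was kept. For $M^{-d}<p<1$ the limit set $F$ is nonempty with positive probability, and then it has dimension
$$D=d+\frac{\ln p}{\ln M}.$$
In particular, $D>d-1$ if and only if $p>1/M$. The following statement is the Euclidean case of our main result, Theorem~\ref{thm:main}.

\begin{thm}\label{thm:1}
For every $d\ge1$ there is a number $M_0(d)$ with the following property. Let $F\subset\R^d$ be fractal percolation with parameters $M\ge2$ and $p\in(M^{-d},1)$, and suppose that $D>d-1$ or $M\ge M_0(d)$. Then, almost surely on $\{F\neq\emptyset\}$,
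$$\liminf_{\ep\to0}\ep^{D-d}V_F(\ep)<\limsup_{\ep\to0}\ep^{D-d}V_F(\ep),$$
and $F$ is not Minkowski measurable. The mean values $\ep^{D-d}\,\E V_F(\ep)$ do not converge either.
\end{thm}

For $d=1$ this covers all parameters. For $d\ge2$ we do not settle the case where both $M<M_0(d)$ and $D\le d-1$, see Remark~\ref{rem:open}. There is no such exception for parallel sets in the maximum norm.

Any proof of Theorem~\ref{thm:1} has to use more than the lattice property, because the dichotomy of \cite{KW20} does not extend to random sets.

\begin{thm}\label{thm:2}
For every $d\ge1$ there is a random recursive construction in $\R^d$, with eight similarities of ratio $1/16$ in each step and with uniformly separated pieces, whose limit set is almost surely Minkowski measurable of dimension $3/4$.
\end{thm}

The paper is organized as follows. In Section~\ref{sec:volume} we bound second differences of the parallel volume from below by the volume of a locally defined set. This allows us to discard all of $F$ except for certain favourable configurations. Section~\ref{sec:model} contains the model and the main result, which is proved in Section~\ref{sec:proofs}. The example behind Theorem~\ref{thm:2} is given in Section~\ref{sec:ex}. Two elementary branching estimates are deferred to the Appendix.

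\section{Volumes of parallel sets}\label{sec:volume}

\subsection{Definitions and concavity}
Fix a norm $\|\cdot\|$ on $\R^d$ with closed unit ball $B$. Distances, diameters and Minkowski measurability refer to this norm. For a compact set $A\subset\R^d$ and $r>0$ put
$$d_A(x):=\inf_{y\in A}\|x-y\|,\qquad A(r):=\{d_A\le r\},\qquad V_A(r):=\Ld(A(r)),$$
where $\Ld$ is Lebesgue measure. Thus $V_\emptyset=0$. Let $\sigma$ be the cone measure on $\partial B$, so that
$$\Ld(E)=\int_{\partial B}\int_0^\infty \mathbf 1_E(s^{1/d}u)\,ds\,\sigma(du)$$
for Borel sets $E$.

Suppose first that $A=\{y_1,\dots,y_N\}$ is finite. Let $C_i$ be the set of those $x$ whose nearest point in $A$ with the least index is $y_i$. If $x\in C_i$ and $x'$ lies on the segment $[y_i,x]$, then
$$\|x'-y_j\|\ge\|x-y_j\|-\|x-x'\|\ge\|x-y_i\|-\|x-x'\|=\|x'-y_i\|,$$
and the second inequality is strict for $j<i$. Hence $C_i$ is star-shaped about $y_i$. With $\rho_i(u):=\sup\{t\ge0: y_i+tu\in C_i\}\in[0,\infty]$ we obtain
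\begin{equation}\label{eq:polar}
V_A(r)=\sum_{i=1}^N\int_{\partial B}\min\{r,\rho_i(u)\}^d\,\sigma(du).
\end{equation}
This representation and the next lemma are classical, see Kneser \cite{Kn51} and Stach\'o \cite{St76}.

\begin{lem}\label{lem:concave}
Let $A$ be nonempty and compact, and let $A_1\subset A_2\subset\dots$ be finite subsets of $A$ whose union is dense in $A$. Then $V_{A_k}(r)\to V_A(r)$ for all $r>0$, and $s\mapsto V_A(s^{1/d})$ is concave on $(0,\infty)$.
\end{lem}

\begin{proof}
By \eqref{eq:polar}, the increasing limit $v(r):=\lim_kV_{A_k}(r)$ is a concave function of $r^d$, and so it is continuous. Since $d_{A_k}\to d_A$ uniformly, we have $v(r)\le V_A(r)\le v(r')$ whenever $r<r'$. Therefore $v=V_A$.
\end{proof}

\subsection{A lower bound for second differences}
For a function $f$ on $(0,\infty)$ and $0<a<b$ write
$$\Delta f(a,b):=2f(b)-f(a)-f(c),\qquad\text{where } c:=(2b^d-a^d)^{1/d}.$$
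This is minus a symmetric second difference of $s\mapsto f(s^{1/d})$. Consequently, if $f$ has a locally Lipschitz derivative, then for every compact interval $I\subset(0,\infty)$ there is a constant $C$ such that
\begin{equation}\label{eq:smooth}
\Delta f(a,b)\le C(b-a)^2,\qquad a,b\in I,\ a<b.
\end{equation}
By Lemma~\ref{lem:concave}, $\Delta V_A\ge0$. We improve this by means of the open set
$$T_A(a,b):=\big\{x\in\R^d:\ d_A(x)>a\ \text{ and }\ d_A<b\text{ on }x+(b-a)B\big\}\subset A(b).$$

\begin{prop}\label{prop:trap}
For every compact $A\subset\R^d$ and all $0<a<b$,
$$\Ld(T_A(a,b))\le\Delta V_A(a,b).$$
\end{prop}

\begin{proof}
Both sides vanish for $A=\emptyset$. Let $A\ne\emptyset$ be finite. The expression
$$2\min\{b,\rho\}^d-\min\{a,\rho\}^d-\min\{c,\rho\}^d$$
is nonnegative for all $\rho\in[0,\infty]$ and equals $\rho^d-a^d$ for $a\le\rho\le b$. Thus \eqref{eq:polar} gives
\begin{equation}\label{eq:tent}
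\Delta V_A(a,b)\ge\sum_{i=1}^N\int_{\{a<\rho_i\le b\}}\big(\rho_i(u)^d-a^d\big)\,\sigma(du).
\end{equation}
Let $x=y_i+tu\in T_A(a,b)\cap C_i$ with $u\in\partial B$. Then $t=d_A(x)\in(a,b)$. The point $z:=y_i+bu$ satisfies $\|z-x\|<b-a$, whence $d_A(z)<b=\|z-y_i\|$ and $z\notin C_i$. It follows that $a<t\le\rho_i(u)\le b$. So $\Ld(T_A(a,b)\cap C_i)$ is at most the $i$-th term in \eqref{eq:tent}.

For general $A$ take $A_k$ as in Lemma~\ref{lem:concave}. By uniform convergence of the distance functions, each point of $T_A(a,b)$ belongs to $T_{A_k}(a,b)$ for all large $k$. Now apply Fatou's lemma and Lemma~\ref{lem:concave}.
\end{proof}

In the Euclidean case the jumps of $V_A'$ are known to come from points with two antipodal nearest points, see \cite{HLW04,RW23}. We will use Proposition~\ref{prop:trap} as a quantitative substitute for this fact.

\section{Construction of fractal percolation and statement of the results}\label{sec:model}

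Let $M\ge2$ be an integer, let $p\in(M^{-d},1)$, and put $m:=M^dp=M^D>1$ and $J:=[0,1]^d$. The \emph{cubes of level} $n$ are the sets $M^{-n}(J+v)\subset J$ with $v\in\Z^d$. To the cubes $Q$ of all levels $n\ge1$ we attach independent marks $\xi_Q\in\{0,1\}$ with $\P(\xi_Q=1)=p$. A cube is \emph{retained} if it and all its ancestors other than $J$ have mark $1$. Denote by $\cR_n$ the family of retained cubes of level $n$, with $\cR_0:=\{J\}$. Fractal percolation is the random compact set
$$F:=\bigcap_{n\ge0}\bigcup_{Q\in\cR_n}Q.$$
For any cube $Q$, let $F_Q\subset Q$ be the set obtained in the same way from the marks of the proper descendants of $Q$. For fixed $n$, the sets $M^nF_Q$, with $Q$ of level $n$, are translates of independent copies of $F$. They are independent of $\cR_n$, and
\begin{equation}\label{eq:ss}
F=\bigcup_{Q\in\cR_n}F_Q.
\end{equation}
We say that $Q$ \emph{survives} if it is retained and $F_Q\ne\emptyset$. Given the family of surviving cubes of level $n$, the corresponding sets $M^nF_Q$ are translates of independent copies of $F$ conditioned to be nonempty.

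The numbers $\sharp\cR_n$ form a supercritical Galton--Watson process with bounded offspring. Therefore $\theta:=\P(F\ne\emptyset)>0$, and $m^{-n}\sharp\cR_n$ converges in $L^1$ to a random variable $Z$ with $\E Z=1$ which is almost surely positive on $\{F\neq\emptyset\}$, see \cite[Chapter~I]{AN72}. We write $\P^*$ and $\E^*$ for probability and expectation given $F\neq\emptyset$.

Consider the rescaled volumes
$$Y_n(r):=m^{-n}V_{M^nF}(r),\qquad W_n(r):=\E Y_n(r),\qquad r>0,$$
and observe that
\begin{equation}\label{eq:rescale}
\ep^{D-d}V_F(\ep)=r^{D-d}Y_n(r)\qquad\text{for }\ep=M^{-n}r.
\end{equation}
For the Euclidean norm their convergence belongs to the lattice case in \cite{Ga00}. We will give a short direct proof which works for all norms.

\begin{prop}\label{prop:limit}
For every $r>0$ the sequence $W_n(r)$ decreases to a limit $W(r)>0$, and $Y_n(r)\to W(r)Z$ in $L^1$. The function
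$$G(r):=r^{D-d}W(r)$$
is continuous and satisfies $G(Mr)=G(r)$.
\end{prop}

We can now state our main result.

\begin{thm}\label{thm:main}
There is a constant $p_0>0$, depending only on $d$ and the norm, with the following property. Let $M\ge2$ and $p\in(M^{-d},1)$, and assume one of these conditions:
\begin{itemize}
\item[(i)] the norm is Euclidean and $p>1/M$;
\item[(ii)] $B$ has a facet parallel to a coordinate hyperplane, i.e., on some nonempty open set the norm is a constant multiple of a coordinate function;
\item[(iii)] $p\le p_0$.
\end{itemize}
Then the following assertions hold:
\begin{itemize}
\item[(I)] $G$ is not constant, and $\ep^{D-d}\,\E V_F(\ep)$ has no limit as $\ep\to0$.
\item[(II)] Almost surely on $\{F\ne\emptyset\}$,
$$\liminf_{\ep\to0}\ep^{D-d}V_F(\ep)\le Z\min G<Z\max G\le\limsup_{\ep\to0}\ep^{D-d}V_F(\ep),$$
and $F$ is not Minkowski measurable.
\item[(III)] Under {\rm(i)} or {\rm(ii)}, $G$ does not have a locally Lipschitz derivative. In particular, $t\mapsto G(M^t)$ has infinitely many nonzero Fourier coefficients.
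\end{itemize}
\end{thm}

\begin{rem}\label{rem:open}
Theorem~\ref{thm:1} follows with $M_0(d):=1/p_0$, since for $M\ge1/p_0$ every $p$ satisfies (i) or (iii). The Euclidean cases left open are those with $d\ge2$ and $p_0<p\le1/M$. For each $d$ they involve only finitely many $M$.
\end{rem}

\begin{rem}
Condition (ii) holds for the maximum norm, and for every norm if $d=1$. It also shows that, for any fixed $M$ and $p$, assertions (I) and (II) hold for an open and dense set of norms. Indeed, intersecting $B$ with a slab $\{|x_d|\le t\}$ which just fails to contain it gives a nearby unit ball satisfying (ii). Further, if $(1-\delta)B\subset\tilde B\subset(1+\delta)B$, then the function $\tilde W$ belonging to $\tilde B$ satisfies $W((1-\delta)r)\le\tilde W(r)\le W((1+\delta)r)$. Thus non-constancy of $G$ is an open condition, and it is all that the proof of (II) uses.
\end{rem}

\section{Proofs}\label{sec:proofs}

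We begin with the convergence statement. Then we reduce Theorem~\ref{thm:main} to four lemmas, which are proved afterwards. Lemma~\ref{lem:transfer} passes from $F$ to a test set consisting of two independent copies of $F$. This set is examined in Lemmas~\ref{lem:euclid} and~\ref{lem:facet} under (i) and (ii), respectively. Lemma~\ref{lem:sparse} provides the estimates needed under (iii).

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Fix $r>0$ and $k\ge0$. By \eqref{eq:ss},
$$Y_{n+k}(r)\le S_n:=m^{-n}\sum_{Q\in\cR_n}m^{-k}V_{M^{n+k}F_Q}(r).$$
Given $\cR_n$, the terms of the sum are independent copies of the bounded variable $Y_k(r)$. Hence $\E S_n=W_k(r)$, so that $W_{n+k}(r)\le W_k(r)$ and the limit $W(r)$ exists. Moreover,
$$\E\big(S_n-W_k(r)\,m^{-n}\sharp\cR_n\big)^2=m^{-n}\operatorname{Var}Y_k(r)\to0,$$
and thus $S_n\to W_k(r)Z$ in $L^1$. Since $\E|S_n-Y_{n+k}(r)|=W_k(r)-W_{n+k}(r)$, we get
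$$\limsup_{n\to\infty}\E|Y_n(r)-W(r)Z|\le2\big(W_k(r)-W(r)\big).$$
The right-hand side tends to $0$ as $k\to\infty$.

For each surviving cube $Q$ of level $n$ choose a ball of radius $r$ centred in $M^nF_Q$. The expected number of these balls is $\theta m^n$, and their overlap is bounded independently of $n$. This shows $W(r)>0$. By Lemma~\ref{lem:concave}, $W$ is a concave function of $r^d$ and hence continuous. Finally, $W_{n+1}(Mr)=m^{-1}M^dW_n(r)$ gives $G(Mr)=G(r)$.
\end{proof}

Let $F'$ and $F''$ be independent copies of $F$. For $w\in\Z^d\setminus\{0\}$ define the test set
$$A_w:=(F'-w)\cup(F''+w).$$

\begin{proof}[Proof of Theorem~\ref{thm:main}, up to Lemmas~\ref{lem:transfer}--\ref{lem:sparse}]
Suppose that $G$, and hence $W$, has a locally Lipschitz derivative. By \eqref{eq:smooth} and Lemma~\ref{lem:transfer}, for every $w$ and every compact interval $I\subset(0,\infty)$ there is then a constant $C$ such that
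\begin{equation}\label{eq:key}
\E\,\Ld(T_{A_w}(a,b))\le C(b-a)^2,\qquad a,b\in I,\ a<b.
\end{equation}
This is excluded by Lemma~\ref{lem:euclid} under (i) with $d\ge2$, and by Lemma~\ref{lem:facet} under (ii), which includes $d=1$. This proves (III). In particular, $G$ is not constant under (i) or (ii).

We turn to (iii). Put $\eta:=\min\{1,m-1\}$ and $q(r):=W(r)/(\theta\,\Ld(B)\,r^d)$. Lemma~\ref{lem:sparse} gives a constant $K\ge1$, depending only on $d$ and the norm, such that
\begin{equation}\label{eq:sparse}
1-K\eta\,p\,r^d\le q(r)\le1+K\eta/r,\qquad r\ge1.
\end{equation}
Set $p_0:=(50K)^{-4d}$, and for $p\le p_0$ let $r:=p^{-1/(4d)}\ge50K$. Then $p\,r^{2d}=p^{1/2}\le1/r$. Using \eqref{eq:sparse} at $r$ and at $r^2$, and $-\ln(1-t)\le2t$ for $0\le t\le\frac12$, we obtain
\begin{equation}\label{eq:upper}
\ln\frac{q(r)}{q(r^2)}\le\frac{3K\eta}{r}\le\frac{3\eta}{50}<\frac{\eta}{16}.
\end{equation}
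If $G$ were constant, the left-hand side would be $D\ln r$. Write $u:=\ln m$ and $v:=\ln(1/p)$. Then $u+v=d\ln M$, $u\ge\eta/2$ and $v\ge1$, so that
$$D\ln r=\frac{uv}{4(u+v)}\ge\frac{\min\{u,v\}}{8}\ge\frac{\eta}{16}.$$
This contradicts \eqref{eq:upper}.

Thus $G$ is non-constant in all three cases, and (I) follows from \eqref{eq:rescale}. Choose radii $r_1$ and $r_2$ at which $G$ is minimal and maximal. By Proposition~\ref{prop:limit}, $r_i^{D-d}Y_n(r_i)\to G(r_i)Z$ almost surely along a subsequence. With \eqref{eq:rescale} this yields the inequalities in (II). They show that $\ep^{s-d}V_F(\ep)$ has no limit for $s=D$, has lower limit $0$ for $s>D$, and has upper limit $\infty$ for $s<D$. Hence $F$ is not Minkowski measurable.
\end{proof}

It remains to prove the four lemmas.

\begin{lem}\label{lem:transfer}
For all $w\in\Z^d\setminus\{0\}$ and $b_0>0$ there is $\gamma>0$ such that
$$\Delta W(a,b)\ge\gamma\,\E\,\Ld(T_{A_w}(a,b)),\qquad0<a<b\le b_0.$$
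\end{lem}

\begin{proof}
Choose $k\ge1$ and $v\in\Z^d$ such that the $2b_0$-parallel sets of the two cubes $J+v\pm w$ lie in the interior of $M^kJ$. Let $H$ be the event that $\cR_k$ consists exactly of the two cubes $M^{-k}(J+v\pm w)$. As $0<p<1$, we have $\P(H)>0$. Given $H$, the set $M^kF$ has the distribution of $A_w+v$. For a cube $Q$ of level $n$ denote by $H_Q$ the analogous event for the construction of $F_Q$. It is independent of $\cR_n$.

Put $A:=M^{n+k}F$ and $A^Q:=M^{n+k}F_Q$. Suppose that $Q\in\cR_n$ and that $H_Q$ occurs, and let $x\in T_{A^Q}(a,b)$. Then $x$ is within distance $b_0$ of $A^Q$. Hence $x+b_0B$ lies in the interior of $M^{n+k}Q$, where $A$ and $A^Q$ coincide. This gives $d_A(x)>a$. Since also $d_A\le d_{A^Q}$ everywhere, $x\in T_A(a,b)$.

The sets $T_{A^Q}(a,b)$ belonging to different cubes $Q$ of this kind are disjoint. Proposition~\ref{prop:trap} therefore implies
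$$m^{n+k}\Delta W_{n+k}(a,b)\ge\E\,\Ld(T_A(a,b))\ge m^n\,\P(H)\,\E\,\Ld(T_{A_w}(a,b)).$$
Let $n\to\infty$ and take $\gamma:=m^{-k}\P(H)$.
\end{proof}

In the Euclidean case we use the traces of the two copies on opposite faces of the empty cube between them.

\begin{lem}\label{lem:euclid}
If $d\ge2$ and {\rm(i)} holds, then \eqref{eq:key} fails for $w=(0,\dots,0,1)$ and $I=[\frac14,1]$, whatever the constant $C$.
\end{lem}

\begin{proof}
Write $A:=A_w$ and $J':=[0,1]^{d-1}$. We have
$$F'-w\subset J'\times[-1,0],\qquad F''+w\subset J'\times[1,2].$$
The retained cubes which touch a given face of $J$ form a Galton--Watson process with mean offspring $M^{d-1}p>1$. So $F$ meets this face with some probability $\theta'>0$.

Let $\delta:=M^{-j}$ and divide $J'$ into closed cubes $S$ of side $\delta$. Call $S$ \emph{good} if $A$ meets both $S\times\{0\}$ and $S\times\{1\}$. In each of the two copies, the cube of level $j$ having the relevant set as a face is retained with probability $p^j$. Hence
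$$\P(S\text{ is good})\ge(\theta'p^j)^2.$$
Put $a:=\frac12-\delta^2$ and $b:=\frac12+3d\delta^2$, and take $j$ so large that $b-a=(3d+1)\delta^2\le\delta\le\frac14$. We claim that
\begin{equation}\label{eq:slab}
S\times\big(\tfrac12-\delta^2,\tfrac12+\delta^2\big)\subset T_A(a,b)\qquad\text{for every good }S.
\end{equation}
Let $x$ belong to the left-hand side. Since $A$ has no point with last coordinate in $(0,1)$, we have $d_A(x)>a$. Any $z=(z',t)\in x+(b-a)B$ satisfies $0\le t\le1$ and $\dist(z',S)\le\delta$. Using a point of $A$ in $S\times\{0\}$ if $t\le\frac12$, and one in $S\times\{1\}$ otherwise, we find
$$d_A(z)^2\le\tfrac14+\big(\sqrt{d-1}+1\big)^2\delta^2\le\tfrac14+2d\delta^2<b^2.$$
This proves \eqref{eq:slab}. Summing over $S$ gives
$$\frac{\E\,\Ld(T_A(a,b))}{(b-a)^2}\ge\frac{2\delta^2(\theta'p^j)^2}{(3d+1)^2\delta^4}=\frac{2\theta'^2}{(3d+1)^2}\,(Mp)^{2j},$$
which tends to infinity as $j\to\infty$.
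\end{proof}

Under (ii) one extreme point of each copy suffices, and the problem reduces to the law of
$$X:=\min\{y_d:y\in F\}$$
under $\P^*$. We test this law at geometrically growing frequencies, a device going back to Erd\H{o}s \cite{Er39}.

\begin{lem}\label{lem:facet}
If {\rm(ii)} holds, then there are $w$ and $I$ for which \eqref{eq:key} fails, whatever the constant $C$.
\end{lem}

\begin{proof}
Neither a permutation of the coordinates nor a rescaling of the norm affects the assertion. So we may assume that the cone $\Gamma:=\{x:\|x\|=x_d\}$ has interior points. Choose $w\in\Z^d$ with $w+[-2,2]^d\subset\Gamma$. Then $w_d\ge2$. Put $I:=[w_d-1,w_d+1]$ and $A:=A_w$, and suppose that \eqref{eq:key} holds.

Condition on the event that $F'$ and $F''$ are nonempty, which has probability $\theta^2$. By reflection symmetry,
$$X':=1-\max\{y_d:y\in F'\}\qquad\text{and}\qquad X'':=\min\{y_d:y\in F''\}$$
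are then independent copies of $X$. For $z\in[-1,2]^d$ and $y\in J$, both $(y+w)-z$ and $z-(y-w)$ lie in $\Gamma$. Hence
\begin{equation}\label{eq:roof}
d_A(z)=\min\{w_d+X''-z_d,\ w_d-1+X'+z_d\}=R-|z_d-\tau|
\end{equation}
for such $z$, where
$$R:=w_d+\tfrac12(X'+X''-1),\qquad\tau:=\tfrac12(1+X''-X')\in[0,1].$$
Let $|r-w_d|\le\frac12$, and let $h\in(0,\frac12)$ be so small that $[-h,1+h]^d+2hB\subset[-1,2]^d$. If $r\le R<r+h$, then \eqref{eq:roof} shows that
$$[0,1]^{d-1}\times(\tau-h,\tau+h)\subset T_A(r-h,r+h).$$
Thus \eqref{eq:key} yields
$$2h\,\theta^2\,\P\big(r\le R<r+h\bigm|F'\ne\emptyset,\,F''\ne\emptyset\big)\le4Ch^2.$$
As $|R-w_d|\le\frac12$, it follows that $R$, and hence $X'+X''$, has an absolutely continuous law. Let $\varphi(t):=\E^*e^{itX}$. The Riemann--Lebesgue lemma, applied to $\varphi^2$, gives
\begin{equation}\label{eq:RL}
\varphi(t)\to0\qquad\text{as }|t|\to\infty.
\end{equation}

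We show that \eqref{eq:RL} is impossible. On $\{F\ne\emptyset\}$ let $L_n$ be the least integer $L$ such that the layer $\{L\le M^nx_d\le L+1\}$ contains a surviving cube of level $n$, and put $U_n:=M^nX-L_n\in[0,1]$. Given the surviving cubes of level $n$, the variable $U_n$ is the minimum of one or more independent copies of $X$, one for each surviving cube in that layer. Hence $\E^*U_n\le\E^*X$.

By reflection symmetry, $\E^*(X+\max_{y\in F}y_d)=1$. Moreover, $X<\max_{y\in F}y_d$ with positive probability, since two cubes of level $2$ in non-adjacent layers may both survive. Consequently,
\begin{equation}\label{eq:bias}
\E^*U_n\le\E^*X<\tfrac12\qquad\text{for all }n.
\end{equation}
On the other hand, \eqref{eq:RL} implies $\E^*e^{2\pi ikU_n}=\varphi(2\pi kM^n)\to0$ for every integer $k\ne0$. So $U_n$ modulo $1$ converges in law to the uniform distribution on $\R/\Z$. This distribution has no atom at $0$, and therefore $\E^*U_n\to\frac12$, contrary to \eqref{eq:bias}.
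\end{proof}

Finally, for small $p$ there is a long range of radii in which the parallel set is close to a union of disjoint balls.

\begin{lem}\label{lem:sparse}
The estimates \eqref{eq:sparse} hold for all $M\ge2$ and $p\in(M^{-d},1)$, with a constant $K$ depending only on $d$ and the norm.
\end{lem}

\begin{proof}
Let $r\ge1$ and $\ell:=\diam J$. If $F\neq\emptyset$, then $F(r)$ is contained in a ball of radius $r+\diam F$. Using $W\le W_0$ and Lemma~\ref{lem:branching} in the Appendix, we get
$$q(r)\le\E^*\Big(1+\frac{\diam F}{r}\Big)^d\le1+\frac{d(1+\ell)^{d-1}}{r}\,\E^*\diam F\le1+\frac{2d\ell(1+\ell)^{d-1}\eta}{r}.$$

For the lower bound, call a surviving cube $Q$ of level $n$ \emph{isolated} if no other cube $Q'$ of level $n$ with $\dist(M^nQ,M^nQ')\le2r$ survives. There are at most $K'r^d$ such cubes $Q'$, where $K'$ depends only on $d$ and the norm. Survival of $Q'$ requires that $\xi_{Q'}=1$ and $F_{Q'}\ne\emptyset$. This event has probability $p\theta$ and is independent of the survival of $Q$. The expected number of isolated cubes is therefore at least $\theta m^n(1-K'r^dp\theta)$. Each isolated cube contributes a ball of radius $r$ to $(M^nF)(r)$, and these balls are disjoint. Letting $n\to\infty$ and applying Lemma~\ref{lem:branching} again, we obtain
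$$q(r)\ge1-K'r^dp\,\theta\ge1-9K'\eta\,p\,r^d.\qedhere$$
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{A Minkowski measurable example of lattice type}\label{sec:ex}

In this section the norm is Euclidean. The lattice condition restricts the contraction ratios only, so the gaps between the pieces may follow an exact power law. They must also add up to a constant, in order that the convex hull stays fixed. Both requirements can be met thanks to the following theorem of Wang and Wang \cite{WW11}.

\begin{thm}\label{thm:mix}
Let $\nu$ be a probability distribution on $[\alpha,\beta]$ with a nonincreasing density and mean $\mu$, and let $k$ be a positive integer with $\mu\ge\alpha+(\beta-\alpha)/k$. Then there are random variables $g_1,\dots,g_k$, each with law $\nu$, such that $g_1+\dots+g_k=k\mu$ almost surely.
\end{thm}

\begin{ex}\label{ex:main}
Let $\nu$ be the distribution on $[\frac1{48},\frac13]$ given by
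\begin{equation}\label{eq:nu}
\nu\big((l,\tfrac13]\big)=\tfrac17\big((3l)^{-3/4}-1\big),\qquad\tfrac1{48}\le l\le\tfrac13.
\end{equation}
Its density is a multiple of $l^{-7/4}$, and its mean is
$$\mu=\frac1{14}=\frac{24}{7\cdot48}>\frac{22}{7\cdot48}=\frac1{48}+\frac17\Big(\frac13-\frac1{48}\Big).$$
Theorem~\ref{thm:mix} provides $g_1,\dots,g_7$ with law $\nu$ and sum $\frac12$. Define the random similarities
$$f_i(x):=\frac{x+i-1}{16}+g_1+\dots+g_{i-1},\qquad i=1,\dots,8.$$
Then $f_1(0)=0$ and $f_8(1)=1$, and consecutive intervals $f_i([0,1])$ are separated by gaps of lengths $g_1,\dots,g_7\ge\frac1{48}$.

To each finite word $\omega$ over $\{1,\dots,8\}$ attach an independent copy $(g^\omega_i)$ of $(g_i)$, with corresponding maps $f_i^\omega$. The associated random recursive set is
$$E:=\bigcap_{n\ge1}\ \bigcup_{|\omega|=n}f^{\emptyset}_{\omega_1}\circ f^{\omega_1}_{\omega_2}\circ\dots\circ f^{\omega_1\dots\omega_{n-1}}_{\omega_n}([0,1]).$$
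It is a Lebesgue null set with convex hull $[0,1]$, and its gaps have the lengths $16^{-|\omega|}g_i^\omega$. Let $N(l)$ be the number of gaps longer than $l$. Then
\begin{equation}\label{eq:tube}
V_E(\ep)=2\ep+\sum_{\omega,i}\min\{2\ep,16^{-|\omega|}g_i^\omega\}=\int_0^{2\ep}\big(1+N(l)\big)\,dl.
\end{equation}
Almost surely all $g_i^\omega$ lie in $(\frac1{48},\frac13)$, and there are $8^n-1$ gaps with $|\omega|<n$. Hence, for $l\in[\frac1{48},\frac13]$,
$$1+N(16^{-n}l)=\sum_{|\omega|=n}\big(1+\sharp\{i:g_i^\omega>l\}\big).$$
The $8^n$ terms are independent and bounded, and by \eqref{eq:nu} each has mean $(3l)^{-3/4}$. Chebyshev's inequality and the Borel--Cantelli lemma show that, almost surely,
$$8^{-n}\big(1+N(16^{-n}l)\big)\to(3l)^{-3/4}$$
for all rational $l\in[\frac1{48},\frac13]$. The functions on the left are monotone and the limit is continuous, so the convergence is uniform on this interval. As $8=16^{3/4}$, this means that $(3l)^{3/4}(1+N(l))\to1$ as $l\to0$. By \eqref{eq:tube},
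\begin{equation}\label{eq:content}
\lim_{\ep\to0}\ep^{-1/4}V_E(\ep)=2^{9/4}\,3^{-3/4}\qquad\text{almost surely.}
\end{equation}
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
For $d=1$ take the set $E$ of Example~\ref{ex:main}. For $d\ge2$ use the maps $(x,y)\mapsto(f_i(x),y/16)$ on $\R\times\R^{d-1}$. They generate $E\times\{0\}$, and Fubini's theorem gives
$$\ep^{3/4-d}\,V_{E\times\{0\}}(\ep)=\int_{\{|y|<1\}}\ep^{-1/4}\,V_E\big(\ep\sqrt{1-|y|^2}\big)\,dy.$$
By \eqref{eq:content} and dominated convergence, the right-hand side almost surely has a positive and finite limit.
\end{proof}

\begin{rem}
Taking expectations in \eqref{eq:tube} gives $\E V_E(\ep)=2^{9/4}3^{-3/4}\ep^{1/4}$ for all $\ep\le\frac16$. Independence between different words plays no role in this identity. It therefore also holds for the homogeneous random fractal in which all words of the same length share one copy of $(g_i)$. So the mean Minkowski content of a homogeneous random fractal can exist in the lattice case, too.
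\end{rem}

\section{Appendix}

We prove the two estimates used in Lemma~\ref{lem:sparse}. Recall that $\eta=\min\{1,m-1\}$ and $\ell=\diam J$.

\begin{lem}\label{lem:branching}
For all $M\ge2$ and $p\in(M^{-d},1)$,
$$\theta\le9\eta\qquad\text{and}\qquad\E^*\diam F\le2\ell\eta.$$
\end{lem}

\begin{proof}
The cubes of level $1$ survive independently, each with probability $p\theta$. Let $S$ be the number of those which do. Then $\P(S\ge1)=\theta$ and $\E S=m\theta$, whence
\begin{equation}\label{eq:two}
\P(S\ge2)\le\min\{\theta,\ \E S-\P(S\ge1)\}=\eta\theta.
\end{equation}
Split the $M^d\ge2$ cubes into two groups, each containing at least a third of them. Each group contains a surviving cube with probability at least $1-(1-\theta)^{1/3}\ge\theta/3$. Thus $\P(S\ge2)\ge\theta^2/9$, and \eqref{eq:two} gives the first estimate.

On $\{F\ne\emptyset\}$ let $\zeta$ be the first level at which at least two cubes survive. If $\zeta=\infty$, then $F$ is a single point. If $\zeta=j$, then $F$ lies in one cube of level $j-1$. Applying \eqref{eq:two} inside this cube yields $\P^*(\zeta=j)\le\P^*(S\ge2)\le\eta$. Therefore
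$$\E^*\diam F\le\ell\eta\sum_{j\ge1}M^{1-j}\le2\ell\eta.\qedhere$$
\end{proof}

\begin{thebibliography}{KPW16}

\bibitem[AN72]{AN72} K.~B. Athreya and P.~E. Ney, \emph{Branching Processes}, Springer, 1972.

\bibitem[CCD88]{CCD88} J.~T. Chayes, L.~Chayes and R.~Durrett, Connectivity properties of Mandelbrot's percolation process, \emph{Probab. Theory Related Fields} \textbf{77} (1988), 307--324.

\bibitem[Er39]{Er39} P.~Erd\H{o}s, On a family of symmetric Bernoulli convolutions, \emph{Amer. J. Math.} \textbf{61} (1939), 974--976.

\bibitem[Fa95]{Fa95} K.~J. Falconer, On the Minkowski measurability of fractals, \emph{Proc. Amer. Math. Soc.} \textbf{123} (1995), 1115--1124.

\bibitem[FL25]{FL25} U.~Freiberg and J.~Lippold, A family of non Minkowski measurable fractals in $\R^2$, arXiv:2506.02640.

\bibitem[FL26]{FL26} U.~Freiberg and J.~Lippold, The regular $n$-flake dust in $\R^2$ is not Minkowski measurable, arXiv:2607.00690.

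\bibitem[Ga00]{Ga00} D.~Gatzouras, Lacunarity of self-similar and stochastically self-similar sets, \emph{Trans. Amer. Math. Soc.} \textbf{352} (2000), 1953--1983.

\bibitem[HLW04]{HLW04} D.~Hug, G.~Last and W.~Weil, A local Steiner-type formula for general closed sets and applications, \emph{Math. Z.} \textbf{246} (2004), 237--272.

\bibitem[KlW20]{KlW20} M.~A. Klatt and S.~Winter, Geometric functionals of fractal percolation, \emph{Adv. in Appl. Probab.} \textbf{52} (2020); arXiv:1812.06305.

\bibitem[Kn51]{Kn51} M.~Kneser, \"Uber den Rand von Parallelk\"orpern, \emph{Math. Nachr.} \textbf{5} (1951), 241--251.

\bibitem[KT25]{KT25} I.~Kolossv\'ary and S.~Troscheit, Recent progress on fractal percolation, arXiv:2508.08150.

\bibitem[KPW16]{KPW16} S.~Kombrink, E.~P.~J. Pearse and S.~Winter, Lattice-type self-similar sets with pluriphase generators fail to be Minkowski measurable, \emph{Math. Z.} \textbf{283} (2016); arXiv:1501.03764.

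\bibitem[KW20]{KW20} S.~Kombrink and S.~Winter, Lattice self-similar sets on the real line are not Minkowski measurable, \emph{Ergodic Theory Dynam. Systems} \textbf{40} (2020); arXiv:1801.08595.

\bibitem[La93]{La93} M.~L. Lapidus, Vibrations of fractal drums, the Riemann hypothesis, waves in fractal media and the Weyl--Berry conjecture, in: \emph{Ordinary and Partial Differential Equations, Vol.~IV}, Pitman Res. Notes Math. Ser. 289, Longman, 1993, 126--209.

\bibitem[LvF13]{LvF13} M.~L. Lapidus and M.~van Frankenhuijsen, \emph{Fractal Geometry, Complex Dimensions and Zeta Functions}, 2nd ed., Springer, 2013.

\bibitem[Ma74]{Ma74} B.~B. Mandelbrot, Intermittent turbulence in self-similar cascades: divergence of high moments and dimension of the carrier, \emph{J. Fluid Mech.} \textbf{62} (1974), 331--358.

\bibitem[RW23]{RW23} J.~Rataj and S.~Winter, On volume and surface area of parallel sets. II. Surface measures and (non-)differentiability of the volume, arXiv:2301.07429.

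\bibitem[St76]{St76} L.~L. Stach\'o, On the volume function of parallel sets, \emph{Acta Sci. Math. (Szeged)} \textbf{38} (1976), 365--374.

\bibitem[WW11]{WW11} B.~Wang and R.~Wang, The complete mixability and convex minimization problems with monotone marginal densities, \emph{J. Multivariate Anal.} \textbf{102} (2011), 1344--1360.

\end{thebibliography}

\end{document}
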